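\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Gliding orbits of sub-Riemannian and sub-Finsler billiards}
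\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gliding orbit is a uniform limit of billiard trajectories that lies in the boundary of the table. Dahinden and del Pino proved that sub-Finsler gliding orbits are boundary geodesics, provided that the momenta converge too. We remove this assumption: in the regular part of the boundary, every gliding orbit is a normal geodesic or a singular curve of the boundary distribution. The second case cannot be omitted, since some gliding orbits have no length-minimising arc.

We then turn to the converse. For analytic tables in contact manifolds, we determine all gliding orbits in the regular part up to reparametrisation. For smooth tables the converse fails, already in Riemannian $3$-manifolds. Lastly, we show that in contact $3$-manifolds gliding orbits can turn a corner at hyperbolic points of the boundary, but never at elliptic ones.
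\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textbf{sub-Finsler manifold} $(M,\xi,f)$ consists of a manifold, a bracket-generating distribution $\xi\subset TM$, and a possibly asymmetric Finsler norm $f$ on the fibres of $\xi$. Lipschitz curves tangent to $\xi$ are called \textbf{horizontal}. The candidates for shortest horizontal curves are of two kinds. The \textbf{normal geodesics} are projections of Hamiltonian orbits, and their short arcs minimise. The \textbf{singular curves} are the critical points of the endpoint map; they depend only on $\xi$ and need not minimise.

Dahinden and del Pino \cite{DP} introduced the billiard in which normal geodesics reflect at the boundary $N$ of a domain $U\subset M$. This hypersurface carries the \textbf{boundary distribution} $\xi_\partial:=\xi\cap TN$. Its rank jumps on the \textbf{singular set} $\Sigma:=\{q\in N\mid \xi_q\subset T_qN\}$, and we call $N^\circ:=N\setminus\Sigma$ the \textbf{regular part}. A \textbf{gliding orbit} is a curve in $N$ that is a $C^0_{loc}$-limit of billiard trajectories.

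One expects gliding orbits to be geodesics of the boundary. In the Riemannian case this belongs to the theory of generalised bicharacteristics of Melrose and Sj\"ostrand \cite{MS}, \cite[Section 24.3]{Ho}. Lange \cite{La} showed that billiard trajectories approximate boundary geodesics in $C^{2,1}$ convex bodies of positive curvature; see also \cite{Gi}. In these settings the momenta lie in a compact set. If $\xi\neq TM$, the unit covectors form a cylinder instead, and the momenta may diverge. The gliding theorem \cite[Proposition 4.19]{DP} excludes this by assuming that the cotangent lifts converge. To our knowledge it has remained the best result in the sub-Finsler setting.

\subsection{Results and structure}

Section \ref{sec:overview} recalls the billiard flow and the \textbf{normal curvature} $\kappa$ of the boundary, which is positive where the table is strictly convex.

In Section \ref{sec:limits} we prove the gliding theorem with no assumption on the convergence. Together with the converse results of Section \ref{sec:converse}, it gives the following statement. Recall that contact structures, as well as $\xi=TM$, are examples of fat distributions.

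\begin{theorem*}
In any sub-Finsler billiard table, a gliding orbit contained in $N^\circ$ is either a unit speed normal geodesic of $(N^\circ,\xi_\partial,f)$ having a lift with $\kappa\geq0$, or a singular curve of $\xi_\partial$.

If $\xi$ is fat and the data are real analytic, then up to monotone reparametrisation the non-constant gliding orbits $[0,T]\to N^\circ$ are exactly these normal geodesics and the smooth immersed singular curves.
\end{theorem*}

The full statement, Theorem \ref{thm:main}, also covers orbits that meet $\Sigma$. As long as the momenta stay bounded, these are $C^1$ and locally minimising, even across $\Sigma$. Analyticity is used only to exclude zeros of $\kappa$ of infinite order (Proposition \ref{prop:normal}).

In Section \ref{sec:contact} we work with contact structures. Proposition \ref{prop:circle} exhibits a gliding orbit in $N^\circ$ with no minimising arc. Thus the expected statement is false if ``geodesic'' means normal or locally minimising. Proposition \ref{prop:wild} shows that inside $\Sigma$ every curve of speed at most one in a Euclidean plane may glide. Proposition \ref{prop:corners} addresses the two questions at the end of \cite[Subsection 5.5.3]{DP}: in dimension $3$, gliding orbits can have corners at hyperbolic points but not at elliptic points.

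In Appendix \ref{sec:appendix} we construct a smooth Riemannian table with a boundary geodesic along which $\kappa\geq0$, but which is not a limit of billiard trajectories. Hence analyticity cannot be replaced by smoothness. We do not determine the speeds at which singular curves can be glided along (Question \ref{q:speed}).

\section{An overview of the billiard flow}\label{sec:overview}

All data are smooth. As usual, $f$ is smooth away from the zero section, and $f^2$ has positive definite fibrewise Hessian there. We write $U=\{G\geq0\}$, where $0$ is a regular value of $G$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Billiard trajectories}

The \textbf{maximised Hamiltonian} is
\[ H(\lambda):=\max\{\lambda(v)\mid v\in\xi,\ f(v)\leq1\}, \]
and $S:=\{H=1\}$ is the unit cylinder. The Hamiltonian vector field $X_H$ is given by $\dot q=H_p$, $\dot p=-H_q$. At $\lambda\in S$ it projects to the \textbf{velocity} of $\lambda$, the unique unit vector $v\in\xi$ with $\lambda(v)=1$. The velocity and $\lambda|_\xi$ determine each other smoothly. Let $W$ be the generator of the fibre translations $\lambda\mapsto\lambda+s\,dG$. The function
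\[ \nu:=X_HG=WH \]
is the component of the velocity normal to the boundary.

\begin{definition}[{\cite[Definitions 4.2 and 4.3]{DP}}]
A \textbf{billiard characteristic} is a Lipschitz curve in $S|_U\cup\{H\leq1\}|_N$ whose derivative is, almost everywhere, either $X_H$ at a point of $S$ or $W$ at a point over $N$. Its projection, parametrised by arclength, is a \textbf{billiard trajectory}.
\end{definition}

We call a trajectory \textbf{transverse} if it meets $N$ at a discrete set of times, always with $\nu\neq0$. To take limits, we record the reflections in a measure. This device is customary in the Riemannian case; see for instance \cite{BS}.

\begin{definition}
A \textbf{weak trajectory} is a locally Lipschitz curve $\gamma:I\to U$, together with a right-continuous lift $\lambda=(q,p):I\to S$ of locally bounded variation and a Radon measure $\mu\geq0$ supported in $\gamma^{-1}(N)$, such that
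\begin{equation}\label{eq:weak}
dq=H_p\,dt,\qquad dp=-H_q\,dt+dG\,d\mu .
\end{equation}
\end{definition}

Every billiard trajectory is a weak trajectory on the interior of its domain. Indeed, let $t$ measure the time that the characteristic spends following $X_H$, and let $\mu$ be the pushforward by $t$ of the time spent following $W$.

Choose a local frame $X_1,\dots,X_k$ of $\xi$ and set $h_j:=\lambda(X_j)$. Then $H=F(q,h)$ for a function $F$, and $\dot\gamma=\sum u_jX_j$ with $u=\partial_hF$. For any vector field $X$, Equation \eqref{eq:weak} gives
\begin{equation}\label{eq:frame}
d\big(\lambda(X)\big)=\Big(\sum_j u_j\,\lambda([X_j,X])-(XF)(q,h)\Big)dt+(XG)\,d\mu ,
\end{equation}
where $XF$ is the derivative in $q$ at fixed $h$. Over compact subsets of $M$, the quantities $h$, $u$ and $XF$ are bounded on $S$, although $\lambda$ is not.

Near a compact part of $N$ we use a collar $N\times\RR$ whose last coordinate is $G$. We then write $\lambda=\eta+\sigma\,dG$ with $\eta\in T^*N$, so that $W=\partial_\sigma$.

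\subsection{Boundary geodesics}

\subsubsection{Normal geodesics}

Let $S^0:=\{\lambda\in S|_{N^\circ}\mid\nu=0\}$. On it we define
\[ c:=W\nu,\qquad \kappa:=-X_H\nu,\qquad m:=\kappa/c. \]
Here $c=\partial_\sigma^2H$ is positive. Indeed, $dG|_\xi$ is non-zero and vanishes on the velocity, so it is not proportional to $\lambda|_\xi$. The \textbf{normal curvature} $\kappa$ is minus the second derivative of $G$ along the ambient geodesic. Changing $G$ multiplies it by a positive function.

The vector field $\tilde X:=X_H+mW$ is tangent to $S^0$. The maximised Hamiltonian of $(N^\circ,\xi_\partial,f)$ is $\min_\sigma H$, and the minimum is attained where $\nu=0$. Hence $\lambda\mapsto\eta$ identifies $S^0$ with the unit cylinder of the boundary, and $\tilde X$ with its cogeodesic flow; cf.\ \cite[Lemmas 4.10 and 4.11]{DP}. The projections of the orbits of $\tilde X$ are the \textbf{normal boundary geodesics}, and the orbits are their \textbf{lifts}.

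\subsubsection{Singular curves}

For $\zeta\in\Ann(\xi)$ and $v\in\xi$, the value $\zeta([v,X])$ does not depend on the extension of $v$ to a section of $\xi$. In particular, $\Omega_\zeta(v,w):=\zeta([v,w])$ is a $2$-form on $\xi$. Over $N^\circ$ we have $\xi+TN=TM$, so restriction to $TN$ identifies $\Ann(\xi)$ with $\Ann(\xi_\partial)\subset T^*N^\circ$.

We use the cotangent description of singular curves \cite{Hsu}. A horizontal curve $\gamma$ in $N^\circ$ is \textbf{singular} for $\xi_\partial$ if it has a nowhere zero, locally Lipschitz \textbf{lift} $\zeta$ in $\Ann(\xi_\partial)$ such that
\begin{equation}\label{eq:singular}
\tfrac{d}{dt}\zeta(X)=\zeta([\dot\gamma,X])\quad\text{for all vector fields $X$ tangent to $N$.}
\end{equation}
In particular, $\dot\gamma$ lies in the kernel of $\Omega_\zeta|_{\xi_\partial}$.

\section{Limits of billiard trajectories}\label{sec:limits}

In this Section we prove the following.

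\begin{theorem}\label{thm:main}
Let $I$ be an open interval and let $\gamma:I\to N$ be a $C^0_{loc}$-limit of weak trajectories $\gamma_i$. After passing to a subsequence, there is an open set $B\subset I$, whose boundary in $I$ is discrete and is mapped into $\Sigma$, with the following properties.
\begin{itemize}
\item[(i)] On $B$, the curve $\gamma$ is $C^1$ and has unit speed, and $\dot\gamma_i\to\dot\gamma$ locally uniformly. Locally in time, $\gamma|_B$ minimises length among horizontal curves avoiding the interior of $U$, and in particular among those in $N$.
\item[(ii)] Each component $A$ of $\gamma^{-1}(N^\circ)$ is contained in $B$ or disjoint from it. If $A\subset B$, then $\gamma|_A$ is a normal boundary geodesic having a lift with $\kappa\geq0$.
\item[(iii)] If $A\cap B=\emptyset$, then $\gamma|_A$ is singular for $\xi_\partial$, and it has a lift $\zeta$ with
\begin{equation}\label{eq:sign}
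\Omega_\zeta(\dot\gamma,\cdot)=-\bar m\,dG|_\xi\quad\text{for some function }\bar m\geq0.
\end{equation}
\end{itemize}
\end{theorem}

The set $B$ will consist of the times near which the momenta stay bounded. The hypothesis of \cite[Proposition 4.19]{DP} is a special case of $B=I$.

\subsection{The growth of the momenta}

Let $(\lambda_i,\mu_i)$ be the data of $\gamma_i$. Using an auxiliary metric on $N$, set $\rho_i:=1+|\eta_i|+|\sigma_i|$. The key point is that reflections leave $\eta_i$ unchanged and only ever increase $\sigma_i$.

\begin{lemma}\label{lem:growth}
For each compact interval $K\subset I$ there is a constant $C$ such that, for all large $i$ and all $s,s'\in K$:
\begin{itemize}
\item[(a)] If $0\leq s'-s\leq1/C$, then $\sup_{[s,s']}\rho_i+\mu_i((s,s'])\leq C(\rho_i(s)+\rho_i(s'))$.
\item[(b)] If $\gamma(K)\subset N^\circ$, then $\rho_i(s)\leq C\rho_i(s')$.
\end{itemize}
\end{lemma}
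\begin{proof}
On $S$ we have $H_p=O(1)$ and $H_q=O(1+|p|)$. By \eqref{eq:weak}, $\eta_i$ is Lipschitz and
\begin{equation}\label{eq:etasigma}
\dot\eta_i=O(\rho_i),\qquad d\sigma_i=d\mu_i+O(\rho_i)\,dt .
\end{equation}
Let $P:=\sup_{[s,s']}\rho_i$, which is finite, and let $\tau:=s'-s$. For $t\in[s,s']$, since $\mu_i\geq0$,
\[ |\eta_i(t)|\leq|\eta_i(s)|+CP\tau,\qquad \sigma_i(s)-CP\tau\leq\sigma_i(t)\leq\sigma_i(s')+CP\tau. \]
Thus $P\leq\rho_i(s)+\rho_i(s')+2CP\tau$, and the last term can be absorbed if $\tau$ is small. Integrating \eqref{eq:etasigma} then bounds $\mu_i((s,s'])$. This proves (a).

Near a compact subset of $N^\circ$ there is a section $X$ of $\xi$ with $XG=1$. As $\lambda_i(X)$ is bounded,
\begin{equation}\label{eq:sigma}
\sigma_i=-\eta_i(X)+O(1).
\end{equation}
So $\rho_i$ is comparable to $1+|\eta_i|$, and Gronwall's inequality for $\eta_i$ gives (b).
\end{proof}

\subsection{Bounded momenta}

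\begin{proposition}\label{prop:bounded}
Suppose that the $\rho_i$ are locally uniformly bounded on an open interval $J\subset I$. Then, along a subsequence, the conclusions of Theorem \ref{thm:main}(i) hold on $J$. On each component of $J\cap\gamma^{-1}(N^\circ)$, the curve $\gamma$ is a normal boundary geodesic having a lift with $\kappa\geq0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:growth}(a), the $\mu_i$ have locally bounded mass, so the $\lambda_i$ have locally bounded variation uniformly in $i$. By Helly's theorem, we may assume that $\mu_i\to\mu$ weakly and that the $\lambda_i$ converge pointwise. Let $\lambda$ be the right-continuous version of the limit. Equation \eqref{eq:weak} passes to the limit, so $(\gamma,\lambda,\mu)$ is a weak trajectory.

\emph{Regularity.} The one-sided limits $\lambda^\pm\in S$ at a time $t$ differ by $\mu(\{t\})\,dG$. Their velocities $v^\pm$ are the one-sided derivatives of $\gamma$, so they are tangent to $N$. Hence $\lambda^+(v^-)=\lambda^-(v^-)=1$, which forces $v^+=v^-$. Therefore $\gamma$ is $C^1$ with unit speed. Moreover $\lambda^+|_\xi=\lambda^-|_\xi$, that is,
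\begin{equation}\label{eq:atoms}
\mu(\{t\})\,dG|_{\xi_{\gamma(t)}}=0.
\end{equation}
Apply \eqref{eq:frame} with $X=X_j$. The upper limit in $i$ of the oscillation of $\lambda_i(X_j)$ on $[t-\delta,t+\delta]$ is at most
\[ C\delta+\mu([t-\delta,t+\delta])\sup_{[t-\delta,t+\delta]}|X_jG\circ\gamma|. \]
By \eqref{eq:atoms}, this tends to zero with $\delta$. So $\lambda_i|_\xi$, and with it $\dot\gamma_i$, converges locally uniformly.

\emph{The regular part.} While $\gamma$ is in $N^\circ$, the measure $\mu$ has no atoms by \eqref{eq:atoms}, and $\nu\circ\lambda=0$. The chain rule gives $0=-\kappa\,dt+c\,d\mu$. Hence $\kappa\geq0$ and $d\mu=m\,dt$, so $\lambda$ is an orbit of $\tilde X$.

\emph{Minimality.} We work in a chart around a given point of $\gamma$, which may lie in $\Sigma$, and on a nearby time interval of small length $\tau$. Set
\[ L(q,u):=\tfrac12f\Big(\sum u_jX_j(q)\Big)^2,\qquad \Pcal(q,p,u):=p\cdot\sum u_jX_j(q)-L(q,u). \]
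We have $\frac12H^2=\max_u\Pcal$. Thus the control $u$ of $\gamma$ maximises $\Pcal(\gamma,p,\cdot)$, and $H_q=\Pcal_q(\gamma,p,u)$.

Let $\tilde\gamma$ be a horizontal curve in $\{G\leq0\}$ with the same endpoints and length at most $\tau$. Parametrise it over the same interval with constant speed $l\leq1$. It stays in the chart; let $\tilde u$ be its control and $\Delta:=\tilde\gamma-\gamma$. Gronwall's inequality gives $\|\Delta\|_\infty\leq C\sqrt\tau\,\|\tilde u-u\|_{L^2}$. Expanding $\int d(p\cdot\Delta)=0$ with \eqref{eq:weak}, we obtain
\[ \tfrac\tau2(l^2-1)=\int\big[\Pcal(\gamma,p,u)-\Pcal(\tilde\gamma,p,\tilde u)+\Pcal_q(\gamma,p,u)\Delta\big]dt-\int dG(\Delta)\,d\mu . \]
Since $L$ is uniformly convex in $u$ and $p$ is bounded, the bracket is at least
\[ C^{-1}|\tilde u-u|^2-C|\Delta|\,|\tilde u-u|-C|\Delta|^2. \]
Since $G(\tilde\gamma)\leq0=G(\gamma)$, we have $dG(\Delta)\leq C|\Delta|^2$. Altogether,
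\[ 0\geq\tfrac\tau2(l^2-1)\geq(C^{-1}-C\tau)\|\tilde u-u\|_{L^2}^2. \]
For small $\tau$ this forces $\tilde\gamma=\gamma$.
\end{proof}

\subsection{Diverging momenta}

Rescaling diverging multipliers is the standard way in which abnormal extremals appear in Control Theory. In the same spirit, singular curves carry singularities of subelliptic waves \cite{Le}. Here Lemma \ref{lem:growth}(b) ensures that the rescaled limit does not vanish.

\begin{proposition}\label{prop:diverging}
Let $A$ be a component of $\gamma^{-1}(N^\circ)$, and suppose that $R_i:=\rho_i(t_A)\to\infty$ for some $t_A\in A$. Then a subsequence of $\lambda_i/R_i$ converges locally uniformly on $A$ to a lift $\zeta$ of $\gamma$ satisfying \eqref{eq:singular} and \eqref{eq:sign}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:growth}(b), $\rho_i/R_i$ is locally bounded above and away from zero. By \eqref{eq:etasigma}, the $\eta_i/R_i$ are locally equi-Lipschitz. Arzel\`a--Ascoli and \eqref{eq:sigma} give a locally Lipschitz limit $\zeta$ of $\lambda_i/R_i$, which is nowhere zero. It annihilates $\xi$ because $\lambda_i|_\xi$ is bounded.

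The controls of the $\gamma_i$ are bounded, so they converge weakly to the control of $\gamma$. Divide \eqref{eq:frame} by $R_i$ and let $i\to\infty$. Taking for $X$ a section of $\xi$ with $XG=1$ shows that $\mu_i/R_i\to\bar m\,dt$, where $\bar m=-\Omega_\zeta(\dot\gamma,X)$. In particular $\bar m\geq0$. For arbitrary $X$ we then get
\[ \tfrac d{dt}\zeta(X)=\zeta([\dot\gamma,X])+\bar m\,XG. \]
This is \eqref{eq:singular} when $X$ is tangent to $N$, and \eqref{eq:sign} when $X$ is tangent to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a time $t_A$ in each of the countably many components $A$. Pass to a subsequence along which every $\rho_i(t_A)$ converges in $[1,\infty]$. Let $B$ be the set of times having a neighbourhood on which the $\rho_i$ are eventually uniformly bounded.

By Lemma \ref{lem:growth}(b), each $A$ is contained in $B$ or disjoint from it. Hence the boundary of $B$ is mapped into $\Sigma$. By Lemma \ref{lem:growth}(a), $B$ meets every sufficiently short interval around a given time in an interval, so its boundary is discrete. Propositions \ref{prop:bounded} and \ref{prop:diverging} and a diagonal argument give the remaining claims.
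\end{proof}

\begin{corollary}
A gliding orbit $\gamma:I\to N^\circ$ that is not singular for $\xi_\partial$ is a unit speed normal boundary geodesic. The velocities of any approximating sequence converge locally uniformly to $\dot\gamma$.
\end{corollary}
\begin{proof}
Every subsequence has a further subsequence for which $B=I$.
\end{proof}

\section{Boundary geodesics as gliding orbits}\label{sec:converse}

We now ask which of the curves in Theorem \ref{thm:main} occur. The approximating trajectories in this Section are all transverse. We will use repeatedly that a uniform limit of gliding orbits is a gliding orbit.

\subsection{Normal geodesics}

The first Lemma is proved as for classical billiards \cite[Chapter 6]{CFS}. Let $S^-:=\{\lambda\in S|_{N^\circ}\mid\nu>0\}$. The map $\lambda\mapsto\eta$ embeds it symplectically in $T^*N$.

\begin{lemma}\label{lem:ae}
Let $\Ccal\subset S|_U$ be compact, with no point over $\Sigma$. For almost every initial condition in $S^-\cap\Ccal$, the billiard trajectory is defined and transverse for as long as its lift stays in $\Ccal$.
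\end{lemma}
\begin{proof}
The billiard map $S^-\dashrightarrow S^-$ follows $X_H$ to the next contact with $N$ and reflects there, if the contact is transverse. It is injective and symplectic on its domain \cite[Proposition 4.8]{DP}.

The set $S^0$ has codimension $2$ in $S$, so the orbits of $X_H$ meeting it fill a null set. This set is invariant and $S^-$ is transverse to $X_H$, so it meets $S^-$ in a null set. Taking preimages under the billiard map, almost every trajectory avoids tangencies.

Let $Z\subset S^-\cap\Ccal$ be the set of points that undergo infinitely many reflections in finite time without leaving $\Ccal$. It is forward invariant and has finite volume. By Poincar\'e recurrence, almost every point of $Z$ whose first flight is longer than $1/n$ has infinitely many such flights. This is impossible, so $Z$ is null.
\end{proof}

The next statement is a sub-Finsler counterpart of the uniqueness of generalised bicharacteristics at points of finite order contact \cite{MS}. We prove it by a direct energy estimate.

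\begin{proposition}\label{prop:normal}
Let $\lambda_0:[0,T]\to S^0$ be the lift of a normal boundary geodesic, with $\kappa\circ\lambda_0\geq0$. Suppose that $\kappa\circ\lambda_0$ vanishes identically or has only zeros of finite order. Then the geodesic is a gliding orbit.
\end{proposition}
\begin{proof}
Write $m_0:=m\circ\lambda_0$ and $x:=G$. Let $\eta_0$ be the tangential part of $\lambda_0$. For $(x,\eta)$ near $(0,\eta_0(t))$, the convex function $\sigma\mapsto H$ has a non-degenerate minimum, whose value $K(x,\eta)$ is smooth. Near $\lambda_0(t)$ we may use $(x,\eta,\nu)$ as coordinates. Then $H-K=b\nu^2$, where $b$ is smooth and equal to $1/(2c)$ on $S^0$.

Along a transverse trajectory $\lambda$, consider
\[ D:=x+\dist(\eta,\eta_0(t)),\qquad e:=1-K(x,\eta)=b\nu^2. \]
Both are continuous across reflections. Suppose $D\leq D_0$, for a small fixed $D_0$. Then $e=O(D)$, and by convexity in $\sigma$ the covector $\lambda$ is close to $\lambda_0(t)$. Their distance is $O(D+|\nu|)$.

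Between reflections, $\dot e=X_H(b\nu^2)=2b\nu X_H\nu+O(\nu^2)$, and $2bX_H\nu=-m_0$ at $\lambda_0(t)$. Moreover, $X_H$ and $\tilde X$ have the same $\eta$-component. Therefore
\[ \dot x=\nu,\qquad \dot e=-m_0\nu+O(D|\nu|+\nu^2),\qquad \dot D=O(D+|\nu|). \]
For $\eps\in(0,1)$ set $Q:=e+(m_0+\eps)x+D^2+\eps^2$. The terms $\pm m_0\nu$ cancel in its derivative. Since $\nu^2\leq Ce$, we obtain
\[ \dot Q=\dot m_0x+\eps\nu+O(D^2+\nu^2)\leq\Big(\frac{\max(\dot m_0,0)}{m_0+\eps}+C\Big)Q, \]
with $C$ independent of $\eps$.

By assumption, $[0,T]$ splits into finitely many closed intervals on each of which $m_0$ is positive or monotone. On each of them, the integral of the factor in front of $Q$ is at most $C+\log(1/\eps)$. Suppose $D\leq\eps^2$ at the start of such an interval. Then $Q\leq C\eps^2$ there, so $Q\leq C\eps$ and $D\leq C\sqrt\eps$ throughout the interval. Iterating, we see that $D$ stays below any prescribed bound up to time $T$ if $D(0)$ is small enough.

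Apply Lemma \ref{lem:ae} to the compact set of covectors satisfying $D\leq D_0$ for some $t$. It provides initial conditions with $D(0)\to0$. By the estimate, their trajectories do not leave this set before time $T$, and they converge to the geodesic.
\end{proof}

\subsection{Singular curves}

The distribution $\xi$ is \textbf{fat} if $\Omega_\zeta$ is non-degenerate for every non-zero $\zeta\in\Ann(\xi)$. We assume this for the rest of the Section. Over $N^\circ$, define $Y_\zeta\in\xi$ and $\ell(\zeta)\in\xi$ by
\[ \Omega_\zeta(Y_\zeta,\cdot)=-dG|_\xi,\qquad \ell(\zeta):=Y_\zeta/f(Y_\zeta). \]
The vector $Y_\zeta$ lies in the hyperplane $\xi_\partial$ and spans the kernel of $\Omega_\zeta|_{\xi_\partial}$. Hence Equation \eqref{eq:singular} with $\dot\gamma=\ell(\zeta)$ defines a smooth vector field $\Ycal$ on $\Ann(\xi_\partial)\setminus0$.

\begin{lemma}\label{lem:fat}
The unit speed $C^1$ singular curves of $\xi_\partial$ are exactly the projections of the orbits of $\Ycal$. In Theorem \ref{thm:main}(iii), $\gamma|_A$ is constant or a monotone reparametrisation of such a curve.
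\end{lemma}
\begin{proof}
The derivative of a unit speed $C^1$ singular curve is a multiple of $Y_\zeta$, of constant sign. Since $Y_{-\zeta}=-Y_\zeta$, we can choose the lift so that the sign is positive. For the second claim, \eqref{eq:sign} gives $\dot\gamma=\bar mY_\zeta$ with $\bar m\geq0$, so $\dot\zeta=f(\dot\gamma)\Ycal(\zeta)$.
\end{proof}

\begin{proposition}\label{prop:singular}
If $\xi$ is fat, every unit speed $C^1$ singular curve $[0,T]\to N^\circ$ of $\xi_\partial$ is a gliding orbit.
\end{proposition}

We approximate the curve by normal boundary geodesics of large momentum, using one step of averaging. For related studies of large momenta, see \cite{CHT} for contact $3$-manifolds without boundary and \cite{BK} for planar magnetic billiards.

\begin{proof}
Let $\zeta_0:[0,T]\to\Ann(\xi_\partial)$ be the corresponding orbit of $\Ycal$. All estimates below are made for $\zeta$ in a compact neighbourhood of its image.

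Fix a complement of $\xi_\partial$ in $TN^\circ$ and a small $\eps>0$. Write a unit covector of the boundary as
\[ \eta=\theta+\zeta/\eps, \]
where $\zeta\in\Ann(\xi_\partial)$ and $\theta$ vanishes on the complement. The covector $\theta$ corresponds to a unit velocity $v\in\xi_\partial$, and we use $(\zeta,v)$ as variables. Apply \eqref{eq:frame} to the boundary structure, with $\mu=0$, first for $X$ in $\xi_\partial$ and then for $X$ in the complement. This shows that the cogeodesic vector field is $\eps^{-1}\Fcal+\Scal+\eps\Scal'$, where the three fields are smooth and independent of $\eps$, and:
\begin{itemize}
\item $\Fcal$ fixes $\zeta$ and its base point, and $\Fcal(\theta(X))=\Omega_\zeta(v,X)$ for $X\in\xi_\partial$;
\item the $\zeta$-component of $\Scal$ equals $\Ycal(\zeta)$ when $v=\ell(\zeta)$.
\end{itemize}

Let $E:=1-\theta(\ell(\zeta))$. By the convexity assumption on $f$, it is comparable to $|v-\ell|^2$. We have $\Fcal E=-\Omega_\zeta(v,\ell)=0$. Furthermore, $\Scal E$ vanishes at $v=\ell$, because $E$ attains its minimum there.

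The tangent space at $\ell$ to the unit sphere of $\xi_\partial$ is a complement of $\ell$, so $\Omega_\zeta$ is non-degenerate on it. It therefore contains a unique vector $w(\zeta)$, smooth in $\zeta$, such that the $v$-differential of $\Scal E$ at $\ell$ is $\Omega_\zeta(\cdot,w)$. Setting $\psi:=\theta(w(\zeta))$, we get
\[ \Scal E=\Omega_\zeta(v,w)+O(E)=\Fcal\psi+O(E). \]
Consequently, along the cogeodesic flow,
\[ \tfrac d{dt}(E-\eps\psi)=O(E+\eps). \]
Start at $\zeta=\zeta_0(0)$ with $v=\ell$. Gronwall's inequality gives $E=O(\eps)$, so $v=\ell+O(\sqrt\eps)$ and $\dot\zeta=\Ycal(\zeta)+O(\sqrt\eps)$. By a second application of Gronwall's inequality, $\zeta$ stays in the chosen neighbourhood up to time $T$ and converges to $\zeta_0$ as $\eps\to0$.

It remains to compute $\kappa$ along the lift $\lambda\in S^0$ of this geodesic. The covector $\lambda-\zeta/\eps$ is bounded on $TN$ and on $\xi$, so it is bounded. By \eqref{eq:frame},
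\[ \eps X_Hh_j=\Omega_\zeta(v,X_j)+O(\eps)=-\frac{X_jG}{f(Y_\zeta)}+O(\sqrt\eps). \]
Now $\nu$ is a function of $(q,h)$, and $\sum_j(X_jG)\,\partial_{h_j}\nu=W\nu=c$. Therefore
\[ \eps\kappa=\frac{c}{f(Y_\zeta)}+O(\sqrt\eps), \]
which is positive for small $\eps$ because $(q,h)$ ranges in a compact set. By Proposition \ref{prop:normal}, these geodesics are gliding orbits, and so is their limit.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $\xi$ be fat and let $M,\xi,f,N$ be real analytic. Up to monotone reparametrisation, the non-constant gliding orbits $[0,T]\to N^\circ$ are exactly:
\begin{itemize}
\item the normal boundary geodesics having a lift with $\kappa\geq0$;
\item the smooth immersed singular curves of $\xi_\partial$.
\end{itemize}
\end{theorem}
\begin{proof}
Given a gliding orbit, apply Theorem \ref{thm:main} and Lemma \ref{lem:fat} on $(0,T)$. The lifts extend to $[0,T]$, without vanishing, because the constant in Lemma \ref{lem:growth}(b) depends only on $T$ and on the compact set $\gamma([0,T])$.

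Conversely, $\kappa$ is analytic along a lift, up to a positive factor. So it vanishes identically or has only zeros of finite order. Propositions \ref{prop:normal} and \ref{prop:singular} now apply.
\end{proof}

Together with Theorem \ref{thm:main}, this proves the Theorem in the Introduction. In the next remarks, $\HH^n$ is the \textbf{Heisenberg group}: the space $\RR^n_x\times\RR^n_y\times\RR_z$ with $\xi=\ker(dz-y\cdot dx)$ and the metric $|dx|^2+|dy|^2$.

\begin{remark}
Fatness cannot be dropped. In the product table $\HH^1\times\RR^2\times[0,\infty)$, every Lipschitz curve in $\{0\}\times\RR^2\times\{0\}$ is singular for $\xi_\partial$. However, the $\RR^2$-component of a billiard trajectory is affine in time, so only straight lines among these curves can glide. \hfill$\triangle$
\end{remark}

\begin{remark}
Reparametrisations do occur. In the table $\{y\geq0\}\subset\HH^1$, take trajectories from the origin that project to chains of circular arcs of radius $r$ and central angle $2\psi$. As $r\to0$ they converge to the $x$-axis, traversed with speed $\sin(\psi)/\psi$. \hfill$\triangle$
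\end{remark}

\begin{question}\label{q:speed}
Which monotone reparametrisations of a given singular curve are gliding orbits? \hfill$\triangle$
\end{question}

\section{Billiard tables in contact manifolds}\label{sec:contact}

Let $\xi=\ker\alpha$ be a contact structure and let $\beta:=\alpha|_{TN}$. Then $\xi$ is fat, and the projections of the orbits of $\Ycal$ are the leaves of the line field $\ker(d\beta|_{\xi_\partial})$ on $N^\circ$. By Proposition \ref{prop:singular}, every compact arc of a leaf is a gliding orbit, in both directions.

\subsection{Tables in the Heisenberg group}

Given a vector field $V$ on $\RR^n$, consider the table
\[ U_V:=\{z\geq y\cdot V(x)\}\subset\HH^n. \]
Its boundary contains $\Lambda:=\{y=0,\ z=0\}$, which is tangent to $\xi$ and isometric to Euclidean $\RR^n$.

\begin{lemma}\label{lem:V}
We have $\Lambda\cap\Sigma=\{V=0\}$. Every compact arc of a non-constant flow line of $V$ in $\Lambda$, parametrised by arclength, is a gliding orbit.
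\end{lemma}
\begin{proof}
In the coordinates $(x,y)$ on $N$ we have $\beta=d(y\cdot V)-y\cdot dx$ and $d\beta=\sum dx_j\wedge dy_j$. Along $\Lambda$, therefore, $\beta=V\cdot dy=\iota_Vd\beta$. So $\beta$ vanishes exactly where $V$ does, and elsewhere $V$ spans $\ker(d\beta|_{\xi_\partial})$.
\end{proof}

\begin{proposition}\label{prop:circle}
In the table $\{z\geq x_1y_2-x_2y_1\}\subset\HH^2$, the unit circle of $\Lambda$ is a gliding orbit contained in $N^\circ$. None of its arcs minimises length among horizontal curves in $N^\circ$. In particular, none is a reparametrised normal boundary geodesic.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:V} to $V=(-x_2,x_1)$. The short chords of the circle are horizontal curves in $\Lambda\setminus\{0\}\subset N^\circ$, and they are shorter than the corresponding arcs. Normal geodesics, in contrast, are locally minimising.
\end{proof}

Theorem \ref{thm:main} says nothing about the times outside $B$ at which $\gamma$ lies in $\Sigma$. In general, there is nothing to say beyond the bound on the speed.

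\begin{proposition}\label{prop:wild}
There is a smooth table in $\HH^3$ whose singular set contains a horizontal Euclidean plane in which every $1$-Lipschitz curve $[0,1]\to\RR^2$ is a gliding orbit.
\end{proposition}
\begin{proof}
Every $1$-Lipschitz plane curve is a uniform limit of smooth unit speed curves, obtained by adding small zigzags. By separability, there is a sequence $c_k:[0,1]\to\RR^2$ of smooth unit speed curves having every $1$-Lipschitz curve as a subsequential limit. With $\eps_k:=10^{-k}$, define
\[ \tilde c_k(t):=\Big(c_k\big(t\sqrt{1-\eps_k^2}\big),\ \eps_k(3+t)\Big)\in\RR^3. \]
This curve is embedded and has unit speed. Extend its derivative to a vector field $V_k$ with compact support in the slab $\{2\eps_k<x_3<5\eps_k\}$. The slabs are disjoint.

If $\delta_k>0$ decreases fast enough, $V:=\sum\delta_kV_k$ is smooth and vanishes on $\{x_3=0\}$. By Lemma \ref{lem:V}, each $\tilde c_k$ is a gliding orbit of $U_V$, and hence so are all subsequential limits.
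\end{proof}

\subsection{Elliptic and hyperbolic points}

Now let $\dim M=3$, with an arbitrary Finsler norm on $\xi$. Near $q\in\Sigma$ the form $d\beta$ is an area form on $N$, so $\iota_Yd\beta=\beta$ defines a vector field $Y$ spanning $\xi_\partial$. It vanishes at $q$ and has divergence $1$. The point $q$ is \textbf{elliptic} if $\det D_qY>0$, in which case it is a source of $Y$. It is \textbf{hyperbolic} if $\det D_qY<0$.

It is asked in \cite[Subsection 5.5.3]{DP} whether the billiard dynamics detects the type of a singular point, and whether a gliding orbit can switch from one leaf to another at an elliptic point.

\begin{proposition}\label{prop:corners}
Let $q$ be a singular point of the boundary of a table in a contact sub-Finsler $3$-manifold.
\begin{itemize}
\item[(a)] Let $q$ be elliptic, and let $\gamma$ be a gliding orbit with $\gamma(t_0)=q$ that is non-constant both before and after $t_0$. Then $\gamma$ is $C^1$ with unit speed near $t_0$. In particular, it neither turns a corner nor pauses at $q$.
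\item[(b)] Let $q$ be hyperbolic. Then every short unit speed curve that arrives at $q$ along a separatrix and leaves along a transverse separatrix is a gliding orbit.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Choose the sign of $\alpha$ so that its Reeb field $R$ satisfies $RG>0$ near $q$. For $w\in\xi$, the vector $w-(wG/RG)R$ is tangent to $N$. Hence $d\alpha(Y,w)=-wG/RG$. Since $\Omega_{a\alpha}=-a\,d\alpha$, it follows that
\begin{equation}\label{eq:Y}
Y_{a\alpha}=-\frac{RG}{a}\,Y.
\end{equation}
Pass to the subsequence given by Theorem \ref{thm:main}, and let $a_i:=\lambda_i(R)$. Near $q$, $\rho_i$ is comparable to $1+|a_i|$. As $R$ preserves $\xi$, Equation \eqref{eq:frame} gives
\begin{equation}\label{eq:a}
da_i\geq-C\,dt.
\end{equation}

Fix a small neighbourhood of $q$ in which $q$ is the only singular point. Since $q$ is a source, this neighbourhood carries a positive definite quadratic function $\mathcal L$, centred at $q$, with $Y\mathcal L\geq0$. Choose $t_-<t_0<t_+$ such that $\gamma(t_\pm)\neq q$ and $\gamma([t_-,t_+])$ lies in the neighbourhood.

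We claim that $a_i(t_+)$ is bounded above. This is clear if $t_+\in B$. Otherwise, let $s<t_+$ be the last time before $t_+$ at which $\gamma=q$. On $(s,t_+]$, the rescaled momenta converge to $\zeta=a\alpha$, where $a$ has constant sign. If $a>0$, then \eqref{eq:sign} and \eqref{eq:Y} show that $\gamma$ moves along $-Y$. Then $\mathcal L\circ\gamma$ is non-increasing on $[s,t_+]$, contradicting $\gamma(s)=q\neq\gamma(t_+)$. So $a<0$ and $a_i(t_+)\to-\infty$, which proves the claim.

In the same way, $a_i(t_-)$ is bounded below. By \eqref{eq:a}, the $a_i$ are then uniformly bounded on $[t_-,t_+]$, and Proposition \ref{prop:bounded} applies.

(b) Choose coordinates in which the separatrices are the axes. The two given half-axes bound a quadrant, and the leaves in this quadrant accumulate on their union. Near $q$, both coordinates are monotone along these leaves, so their length inside a box of size $\delta$ around $q$ is $O(\delta)$. Hence they converge to the given curve when parametrised by arclength. Each of them is a gliding orbit by Proposition \ref{prop:singular}.
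\end{proof}

\section{Appendix: A geodesic that does not glide}\label{sec:appendix}

At points of infinite order contact, generalised bicharacteristics may fail to be unique, by an example of Taylor; see \cite[Section 24.3]{Ho}. Here we show that they may also fail to be approximable by billiard trajectories. Thus Proposition \ref{prop:normal} and Theorem \ref{thm:classification} do not extend to all smooth tables.

\begin{proposition}\label{prop:counter}
There is a smooth $3$-dimensional Riemannian table with a boundary geodesic, defined on a compact interval and satisfying $\kappa\geq0$, that is not a uniform limit of billiard trajectories.
\end{proposition}

The table contains sequences of blocks, each of which doubles small deviations from the geodesic.

\subsection{A single block}

For small $\delta>0$, choose a cutoff function $0\leq\chi\leq1$ supported in $(\delta-\delta^3,2)$, equal to $1$ on $[\delta,1]$, and with $|\chi^{(n)}|\leq C_n\delta^{-3n}$. Define
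\[ \Phi_\delta(s):=\chi(r)\,\delta^{-1}r^{-3},\qquad r:=|s|-1. \]
This function is smooth, even, non-negative and supported in $(-3,3)$. Each of its derivatives is bounded by a power of $1/\delta$.

\begin{lemma}\label{lem:block}
There is $c_0>0$ such that the following holds for all small $\delta$. Let $u\geq0$ be a Lipschitz function on $[-2,2]$ with
\[ u''=-\Phi_\delta+L+\mu, \]
where $1/8\leq L\leq2$ and $\mu\geq0$ is a measure supported in $\{u=0\}$. Suppose that the one-sided derivatives of $u$ at each interior zero are opposite. Then $\int u\geq c_0/\delta$.
\end{lemma}
\begin{proof}
Let $a:=1+\delta$. On $[-a,a]$ we have $\Phi_\delta\leq2\delta^{-4}$, and $\Phi_\delta$ vanishes unless $a-|s|\leq\delta^3$. Hence
\[ u(a)+u(-a)\geq\int_{-a}^a(a-|s|)\,u''\geq\tfrac18-2\delta^2\geq\tfrac1{10}. \]
By symmetry we may assume that $u(a)\geq1/20$.

Use $r=s-1\in[\delta,1]$ as the variable, and consider
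\[ E:=\tfrac12(u-ru')^2+\frac{u}{\delta r}. \]
This is the energy after the classical substitution $u=r\,\tilde u(1/r)$, which turns the force $r^{-3}$ into a constant one. The measure $\mu$ does not contribute to $dE$, since the two one-sided values of $u-ru'$ have mean zero wherever $u=0$. A direct computation then gives $E'=-(u-ru')\,rL$. So $\sqrt{2E}$ is $2$-Lipschitz. As $E(\delta)\geq1/(20\delta^2)$, we get $E\geq1/(40\delta^2)$ on $[\delta,1]$.

It follows that $v:=\delta u$ satisfies $v+|v'|\geq c_1$ at $r=3/4$, for a universal constant $c_1>0$. Moreover, $v''\geq-8$ on $[1/2,1]$. On the side of $3/4$ towards which $v'$ points, we thus have $v(3/4\pm h)\geq c_1h-4h^2$ for $0\leq h\leq1/4$. This bounds $\int v$ from below.
\end{proof}

\subsection{The table}

Let $I_k:=[\frac1{k+1},\frac1k]$, with midpoint $w_k$. Set $l_k:=|I_k|/8$ and $\delta_k:=l_k^5$. For a large integer $k_0$, fixed below, define
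\[ \varphi(w):=\sum_{k\geq k_0}2^{-k}\,\Phi_{\delta_k}\Big(\frac{w-w_k}{l_k}\Big),\qquad \phi(w):=\sum_{j=0}^2\varphi(|w-2j|). \]
Each derivative of the $k$-th term of $\varphi$ is bounded by $2^{-k}$ times a power of $k$, so $\phi$ is smooth. In coordinates $(w,x,y)$ on $\RR^3$, put
\[ V:=\phi(w)\,x+\tfrac12y^2-xy. \]
We equip $\{V<1/2\}$ with the metric $(1-2V)(dw^2+dx^2+dy^2)$ and take the table $\{x\geq0\}$. After the time change $dt=(1-2V)\,d\tau$, Equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:newton}
\ddot w=-\phi'(w)\,x,\qquad \ddot x=-\phi(w)+y+\mu,\qquad \ddot y+y=x.
\end{equation}
Since $H=1$ on both sides of any contact, the one-sided derivatives of $x$ at its zeros are opposite. On $S^0$, the curvature $\kappa$ is a positive multiple of $\phi(w)-y$. The curve $\gamma(t):=(t,0,0)$, $t\in[-1,5]$, is a boundary geodesic with $\kappa\geq0$.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
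Suppose that billiard trajectories converge to $\gamma$. As $\xi=TM$, their velocities converge too, by Theorem \ref{thm:main}. So there is a trajectory that covers the range $-1/2\leq w\leq9/2$ and satisfies there
\begin{equation}\label{eq:close}
|\dot w-1|\leq\tfrac1{10},\qquad x\leq1,\qquad |y|<2^{-k_0-1}.
\end{equation}
Let $\tau_j$ be the time at which $w=2j$, for $j=0,1,2$.

\emph{Step 1: $x$ does not vanish identically on $[\tau_0,\tau_2]$.} If it did, the characteristic would have $\nu=0$ at almost every parameter at which it follows $X_H$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So $\kappa=-X_H\nu=0$, that is, $y=\phi(w)$. Then $y$ solves $\ddot y+y=0$ and vanishes on an interval, so $y=0$. This contradicts $\phi\not\equiv0$.

\emph{Step 2: $y(\tau_j)>0$ for some $j$.} The gaps $a:=\tau_1-\tau_0$ and $b:=\tau_2-\tau_1$ lie in $(\pi/2,\pi)$. Let $\psi$ be $\sin(\tau-\tau_0)/\sin a$ on the first gap and $\sin(\tau_2-\tau)/\sin b$ on the second. Integrating the last equation in \eqref{eq:newton} against $\psi$ gives
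\[ 0<\int\psi x\,d\tau=\frac{y(\tau_0)}{\sin a}-(\cot a+\cot b)\,y(\tau_1)+\frac{y(\tau_2)}{\sin b}. \]
All three coefficients are positive, which proves the claim.

\emph{Step 3: a monotone quantity.} Translate so that this time is $\tau=0$ and $w(0)=0$. For $|w|\leq1/2$, the equations are invariant under $(w,\tau)\mapsto(-w,-\tau)$, so we may assume that $\dot y(0)\geq0$. We restrict to $0\leq w\leq1/2$, where $0\leq\tau\leq1$.

The function $z:=y/\cos\tau$ satisfies $\frac d{d\tau}(\dot z\cos^2\tau)=x\cos\tau$, with $z(0)>0$ and $\dot z(0)\geq0$. Hence it is non-decreasing, $z/2\leq y\leq z$, and
\begin{equation}\label{eq:z}
z(\tau'')-z(\tau')\geq\tfrac12\int_{\tau'}^{\tau''}(\tau''-\tau)\,x\,d\tau\qquad\text{for }\tau'\leq\tau''.
\end{equation}

\emph{Step 4: doubling.} Let $T_k$ be the time at which $w=1/k$. We claim that, for $k\geq k_0$,
\[ z(T_{k+1})\geq2^{-k-1}\quad\Longrightarrow\quad z(T_k)\geq2^{-k}. \]
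Otherwise $1/4\leq2^ky\leq1$ on $[T_{k+1},T_k]$. Let $\tau^*$ be the time at which $w=w_k$, and set
\[ \omega:=\dot w(\tau^*),\qquad s:=\omega(\tau-\tau^*)/l_k,\qquad u(s):=2^k\omega^2l_k^{-2}\,x(\tau). \]
For $|s|\leq2$, the bounds \eqref{eq:close} give $|w-w_k|<3l_k$, and hence $T_k-\tau\geq l_k/2$.

On this range, \eqref{eq:newton} gives $|\ddot w|\leq2^{-k}k^C$, where $C$ is universal. After enlarging $C$, it follows that
\[ \Big|\frac{w-w_k}{l_k}-s\Big|\leq2^{-k}k^C,\qquad |2^k\phi(w)-\Phi_{\delta_k}(s)|\leq2^{-k}k^C. \]
For $k_0$ large, the last bound is at most $1/8$. Thus $u$ satisfies the hypotheses of Lemma \ref{lem:block} with $L=2^ky+\Phi_{\delta_k}(s)-2^k\phi(w)$. By \eqref{eq:z},
\[ z(T_k)-z(T_{k+1})\geq\frac{l_k}{4}\cdot\frac{2^{-k}l_k^3}{\omega^3}\cdot\frac{c_0}{\delta_k}\geq\frac{c_0}{8l_k}\,2^{-k}. \]
For $k_0$ large this exceeds $2^{-k}$, a contradiction. Both requirements on $k_0$ are independent of the trajectory, and we fix $k_0$ accordingly.

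Finally, $z(T_k)\geq z(0)\geq2^{-k}$ for all large $k$. Descending induction gives $z(T_{k_0})\geq2^{-k_0}$. Hence $y(T_{k_0})\geq2^{-k_0-1}$, contradicting \eqref{eq:close}.
\end{proof}

\end{document}
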